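\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=27mm,top=30mm,bottom=35mm]{geometry}

\newcommand{\dd}{{\mathrm d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\edges}{\mathcal{E}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\newcommand{\lf}{\leftarrow}
\newcommand{\rt}{\rightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\begin{document}

\title{Broken Lines, Convexity and the Last Passage Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rolla, Sidoravicius, Surgailis and Vares used their broken line process to derive the explicit law of large numbers, with exponential bounds on deviations, for last passage percolation with geometric or exponential weights.
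We give a short proof that treats both distributions together.
The stationary boundary conditions are removed by a single deterministic convexity inequality.
No subadditive ergodic theorem, variational formula or estimate on the location of maximal paths is needed.
We also give short proofs of the two structure theorems of the same authors: the classification of self-dual distributions and the decomposition of a flow field into broken lines.
\end{abstract}

{\small AMS Subject Classifications: 60K35, 60F10, 60G60.

Key words: broken line process, last passage percolation, time constant, Burke's theorem, convexity.}

\section{Introduction}

The purpose of this note is to simplify the analysis of the \emph{broken line process} of Rolla, Sidoravicius, Surgailis and Vares~\cite{rssv}, and above all the result to which that analysis leads.
This is the explicit law of large numbers for directed last passage percolation, with exponentially small probabilities of deviation~\cite[Theorems~4.1 and~4.2]{rssv}.
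The value of the limit goes back to Rost~\cite{rost} for exponential weights and to Jockusch, Propp and Shor~\cite{jps} for geometric ones.

Informally, mass enters a rectangle of $\Z^2$ from below and from the left, and travels up and to the right.
At each site the two incoming streams cancel as far as they can, and a fresh mass is added to both outgoing streams.
The total flow is a last passage value, in which the entering masses act as weights on the two axes.
For a one-parameter family of boundary distributions the process is stationary, and this value is made of two sums of i.i.d.\ variables.
That gives the sharp upper bound for the model without boundary weights.
In the known proofs by stationarity, most of the work goes into the lower bound.

We obtain the lower bound by extrapolation.
Multiply the weights on the axes by $s\ge0$.
The passage value is a maximum of affine functions of $s$, so it is convex, and we want its value at $s=0$.
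For the best stationary boundary condition, its growth between $s=1$ and $s=1+\epsilon$ is only of order $\epsilon^2N$, where $N$ is the size of the rectangle.
By convexity, its growth between $s=0$ and $s=1$ is at most of order $\epsilon N$.
Apart from stationarity, which we prove, the argument uses only the exponential Markov inequality and the Borel--Cantelli lemma.
Earlier proofs are discussed at the beginning of Section~\ref{sec:lpp}.

The other two theorems of~\cite{rssv} describe the process itself, and we prove them in full as well.
For these we claim only a shorter route through known ideas.
The classification of self-dual laws is a form of the results of Ferguson~\cite{ferguson64,ferguson65} and Crawford~\cite{crawford}.
The decomposition into broken lines becomes the decomposition of a monotone function into its level sets.
That function already appears in the brick diagram of~\cite[Appendix~D]{rssv}, and the same mechanism relates planar flows to Stanley's triangulation of order polytopes~\cite{mms,stanley}.

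Section~\ref{sec:flow} defines flow fields and proves stationarity.
Section~\ref{sec:lines} contains the two structure theorems, with one elementary verification left to the Appendix.
Section~\ref{sec:lpp} proves the law of large numbers.
It depends only on Section~\ref{sec:flow} and can be read directly after it.

\section{Flow fields}
\label{sec:flow}

We work in the usual coordinates $(i,j)$ of $\Z^2$.
Up to a translation, the time and space coordinates of~\cite{rssv} are $t=i+j$ and $x=j-i$.

\subsection{The height function}

Let $S=\{1,\dots,m\}\times\{1,\dots,n\}$, and let $\edges$ be the set of nearest-neighbor edges with at least one endpoint in $S$.
Write $e_y^\dn,e_y^\lf,e_y^\up,e_y^\rt$ for the edges below, to the left of, above and to the right of $y\in S$.
For a function $\eta$ on $\edges$, write $\eta_y^\dn=\eta(e_y^\dn)$, and so on.
A \emph{flow field} is a function $\eta:\edges\to\R_+$ such that
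\begin{equation}
\label{eq:cons}
 \eta_y^\dn+\eta_y^\rt=\eta_y^\lf+\eta_y^\up,\qquad y\in S.
\end{equation}
In terms of the \emph{births} $\xi_y=\eta_y^\up\wedge\eta_y^\rt$, this reads
\begin{equation}
\label{eq:update}
 \eta_y^\up=\xi_y+[\eta_y^\dn-\eta_y^\lf]^+,\qquad
 \eta_y^\rt=\xi_y+[\eta_y^\lf-\eta_y^\dn]^+.
\end{equation}
So a flow field is specified by arbitrary nonnegative births $\xi$ and an arbitrary nonnegative \emph{boundary condition} $\zeta$, made of the entering flows $\zeta_i^+=\eta_{(i,1)}^\dn$ and $\zeta_j^-=\eta_{(1,j)}^\lf$.

The edges of $\edges$ cut the box $B=[0,m+1]\times[0,n+1]$ into unit cells.
We label the cells by their lower left corners, which form the set $Q=\{0,\dots,m\}\times\{0,\dots,n\}$.
Each edge $e$ separates two cells $e_-$ and $e_+$, with $e_-$ below or to the left of $e_+$.
Condition~\eqref{eq:cons} says exactly that $\eta$ is a gradient:
\[
 \eta(e)=h(e_+)-h(e_-),\qquad h(0,0)=0.
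\]
Flow fields are thus in bijection with the nondecreasing \emph{height functions} $h$ on $Q$ that vanish at the origin.

The definition of $\xi$ becomes $h(i,j)=\xi_{(i,j)}+\max\{h(i-1,j),h(i,j-1)\}$.
Give weight $0$ to the origin, $\zeta_i^+$ to $(i,0)$, $\zeta_j^-$ to $(0,j)$, and $\xi_y$ to $y\in S$.
By induction, $H(\zeta,\xi):=h(m,n)$ is the largest total weight of an up-right path from $(0,0)$ to $(m,n)$.
Summing the increments of $h$ along the bottom and right sides of $Q$ also gives
\begin{equation}
\label{eq:sum}
 H(\zeta,\xi)=\sum_{i=1}^m\zeta_i^+ +\sum_{j=1}^n\eta_{(m,j)}^\rt .
\end{equation}

\subsection{Stationary boundary conditions}

Fix one of two families: the exponential laws on $\R_+$, or the geometric laws on $\Z_+=\{0,1,\dots\}$.
Let $\nu_a$ be its member with mean $a$.
The density or mass function of $\nu_a$ is proportional to $r(a)^z$, where $r(a)=e^{-1/a}$ or $r(a)=a/(1+a)$, respectively.
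Let the births be i.i.d.\ with law $\nu_\mu$, so that their variance $\sigma^2$ is $\mu^2$ or $\mu(1+\mu)$.
Call $(a,b)$ \emph{balanced} if $r(a)r(b)=r(\mu)$.
In both families this amounts to
\begin{equation}
\label{eq:balanced}
 a,b>\mu,\qquad (a-\mu)(b-\mu)=\sigma^2 .
\end{equation}
The next lemma is a standard form of Burke's theorem; see~\cite[Section~4]{bcs} and~\cite[Section~3.1]{rssv}.

\begin{lemma}
\label{lem:burke}
Let $(a,b)$ be balanced.
Suppose the $\zeta_i^+$ have law $\nu_a$, the $\zeta_j^-$ have law $\nu_b$, and they are independent of each other and of $\xi$.
Then $\eta^\rt_{(m,1)},\dots,\eta^\rt_{(m,n)}$ are i.i.d.\ with law $\nu_b$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ have law $\nu_a\times\nu_b$.
The change of variables $(X,Y)\mapsto(X\wedge Y,X-Y)$ is a bijection onto $\R_+\times\R$, or $\Z_+\times\Z$, and preserves Lebesgue or counting measure.
In the new variables $(z,v)$ the density is proportional to $r(\mu)^z\,r(a)^{[v]^+}r(b)^{[-v]^+}$.
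So $X\wedge Y$ has law $\nu_\mu$ and is independent of $X-Y$.
The rule~\eqref{eq:update} keeps the difference of a pair and replaces its minimum by an independent variable of law $\nu_\mu$.
It therefore preserves $\nu_a\times\nu_b$.

Attach the value $\zeta_i^+$ to column $i$ and $\zeta_j^-$ to row $j$.
Visit the sites in lexicographic order, and at $(i,j)$ update the values of column $i$ and row $j$ by~\eqref{eq:update}.
Each step uses a new birth, and so preserves the product law of the $m+n$ values.
The final value of row $j$ is $\eta^\rt_{(m,j)}$.
\end{proof}

\section{Structure of the broken line process}
\label{sec:lines}

This section proves Theorems~3.1 and~3.2 of~\cite{rssv}.
Neither is used in Section~\ref{sec:lpp}.

\subsection{Self-dual distributions}

Let $X,Y,W$ be independent and nonnegative, with laws $\pi_1,\pi_2,\pi_3$.
They stand for the two flows entering a site and the birth there.
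The triple is \emph{self-dual} if
\begin{equation}
\label{eq:dual}
 \bigl(W+[X-Y]^+,\ W+[Y-X]^+,\ X\wedge Y\bigr)\eqd(X,Y,W).
\end{equation}
This map keeps $\Delta=X-Y$ and exchanges $X\wedge Y$ with $W$.
Hence~\eqref{eq:dual} holds if and only if $X\wedge Y$ has law $\pi_3$ and is independent of $\Delta$, as in the proof of Lemma~\ref{lem:burke}.

\begin{theorem}
\label{thm:dual}
Assume~\eqref{eq:dual}, and let $t_0$ be the smallest point in the support of $W$.
Then one of the following holds:
\begin{enumerate}
\item $W=t_0$ a.s.
\item $X-t_0$, $Y-t_0$, $W-t_0$ are exponential, with rates $\alpha_1$, $\alpha_2$, $\alpha_1+\alpha_2$.
\item For some $d>0$, the variables $(X-t_0)/d$, $(Y-t_0)/d$, $(W-t_0)/d$ are geometric on $\Z_+$, with ratios $\lambda_1,\lambda_2,\lambda_1\lambda_2\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Subtracting $t_0$ from all three variables preserves~\eqref{eq:dual}, and keeps them nonnegative because $X\wedge Y\eqd W$.
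So let $t_0=0$, and suppose $W$ is not a.s.\ zero.
Write $\underline X,\overline X$ for the endpoints of the support of $X$, and similarly for $Y$ and $W$.
Then $\overline X,\overline Y\ge\overline W>0$.
From $X\eqd W+[X-Y]^+$ we get $\underline X=[\underline X-\overline Y]^+$, so $\underline X=0$, and likewise $\underline Y=0$.
The same identity now gives $\overline X=\overline W+\overline X$, so $\overline X=\infty$, and likewise $\overline Y=\infty$.

For $u\ge0$, compute the law of $X\wedge Y$ on $\{\Delta\ge0\}$ and on $\{\Delta>u\}$ in two ways:
\[
 P(X\ge t)\,\pi_2(\dd t)=P(\Delta\ge0)\,\pi_3(\dd t),\qquad
 P(X>t+u)\,\pi_2(\dd t)=P(\Delta>u)\,\pi_3(\dd t).
\]
By the first identity and its mirror image, the three laws have the same null sets.
Writing $F(t)=P(X>t)$, we obtain $F(t+u)=P(X\ge t)\,P(\Delta>u\mid\Delta\ge0)$ for $\pi_1$-a.e.\ $t$.

Let $T$ be the set of $t$ such that $\pi_1[t,t+\epsilon)>0$ for all $\epsilon>0$.
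It contains $0$, and it has full measure, since it omits only countably many non-atoms from the support.
The last identity holds at every $t\in T$: directly if $t$ is an atom, and by a limit from the right otherwise.
Taking $t=0$ identifies the conditional probability as $F(u)$, so
\begin{equation}
\label{eq:memory}
 F(t+u)=P(X\ge t)\,F(u),\qquad t\in T,\ u\ge0 .
\end{equation}
In particular $F(kt)=P(X\ge t)^kF(0)$ for $k\in\N$.
Since $F$ is positive and monotone, letting $k\to\infty$ shows that $P(X\ge t)^{1/t}$ is the same for all $t\in T\setminus\{0\}$.
Thus $P(X\ge t)=e^{-\alpha_1t}$ on $T$, with $0<\alpha_1<\infty$.

Now take $u=0$ in~\eqref{eq:memory}.
If $F(0)=1$, there are no atoms.
For each $v\in(0,1)$ the last point where $F=v$ belongs to $T$, so it equals $-\alpha_1^{-1}\log v$, and $X$ is exponential.
If $F(0)=\lambda_1<1$, the tail drops by the factor $\lambda_1$ at every point of $T$.
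As $F>0$, the set $T$ is then a sequence $0=s_0<s_1<\cdots$ tending to infinity, and $e^{-\alpha_1s_k}=P(X\ge s_k)=\lambda_1^k$.
So $s_k=kd$ for some $d>0$, and $X/d$ is geometric.

The same applies to $Y$.
Having the same null sets, the two laws fall in the same case, with the same $d$.
Finally, $W\eqd X\wedge Y$.
\end{proof}

\subsection{Broken lines as level lines}

We first recall the definitions of~\cite[Section~3.2]{rssv}.
A \emph{broken trace} is a path $\ell=(e_1,\dots,e_k)$ of edges of $\edges$, with $k\ge1$, whose steps go up or left.
It \emph{crosses} $S$ if both its endpoints are outside $S$, and $C(S)$ is the set of crossing traces.
In the coordinates $t=i+j$, $x=j-i$, the vertices of $\ell$ form the graph of a function $t_\ell(x)$ on an integer interval $D(\ell)$.
One writes $\ell\preceq\ell'$ if $t_\ell\le t_{\ell'}$ on $D(\ell)\cap D(\ell')$ and $\min t_\ell\le\max t_{\ell'}$, and $\ell\prec\ell'$ if also $\ell\ne\ell'$.

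An \emph{atom} of a flow field is a pair $(e,p)$ with $0<p\le\eta(e)$.
Two atoms at a site $y$ are \emph{associated} in the following cases:
\[
\begin{aligned}
 (e_y^\dn,p)&\sim(e_y^\lf,p')&&\text{if } p'=p, &\qquad
 (e_y^\rt,p)&\sim(e_y^\lf,p')&&\text{if } p'=p+\eta_y^\dn,\\
 (e_y^\dn,p)&\sim(e_y^\up,p')&&\text{if } p'=p-\eta_y^\lf, &
 (e_y^\rt,p)&\sim(e_y^\up,p')&&\text{if } \eta_y^\up-p'=\eta_y^\rt-p.
\end{aligned}
\]
(The ranges of $p,p'$ listed in~\cite{rssv} are just those for which both pairs are atoms.)
The chains $(e_1,p_1)\sim\dots\sim(e_k,p_k)$ make up the maximal \emph{broken line} with trace $\ell$.
Its \emph{weight} $w_\eta(\ell)$ is the length of the set of values of $p_1$ that occur, which will turn out to be an interval.
Finally, $\eta(\ell)$ is the indicator of the edges of $\ell$, $\zeta(\ell)$ is its restriction to the entering edges, and $\xi(\ell)$ is the indicator of the sites $y$ such that $\ell$ contains the corner $(e_y^\rt,e_y^\up)$.

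A crossing trace extends in a unique way, along the sides of $B$, to an up-left path from $(m+1,0)$ to $(0,n+1)$.
The cells below and to the left of this path form a Young diagram $\Lambda(\ell)$, that is, a lower set of $Q$.
By the usual correspondence between diagrams and their boundaries, each diagram other than $\emptyset$ and $Q$ comes from exactly one $\ell\in C(S)$, and
\begin{equation}
\label{eq:boundary}
 e\in\ell\iff e_-\in\Lambda(\ell)\text{ and }e_+\notin\Lambda(\ell).
\end{equation}
The relation $\preceq$ on $C(S)$ is inclusion of diagrams, as we check in Appendix~\ref{sec:order}.

\begin{theorem}
\label{thm:lines}
For every flow field, the crossing traces of positive weight form a chain $\ell_1\prec\dots\prec\ell_k$.
Conversely, given such a chain and $w_1,\dots,w_k>0$, exactly one flow field gives weight $w_q$ to each $\ell_q$ and weight zero to the rest of $C(S)$.
For this field and every broken trace $\ell$,
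\begin{equation}
\label{eq:weights}
 w_\eta(\ell)=\sum_q w_q\,\I_{\ell\subseteq\ell_q}.
\end{equation}
Moreover, $\eta=\sum_q w_q\,\eta(\ell_q)$, $\zeta=\sum_q w_q\,\zeta(\ell_q)$ and $\xi=\sum_q w_q\,\xi(\ell_q)$.
\end{theorem}

\begin{proof}
Call $h(e_-)+p$ the \emph{level} of the atom $(e,p)$.
Let $h_0$ be the height of the cell southwest of $y$.
For $e=e_y^\dn,e_y^\lf,e_y^\rt,e_y^\up$, the value of $h(e_-)$ is $h_0$, $h_0$, $h_0+\eta_y^\dn$, $h_0+\eta_y^\lf$, respectively.
So each of the four rules says that the two atoms have the same level; for the last one, use~\eqref{eq:cons}.
The chains along $\ell$ are therefore indexed by the levels in the interval $\bigcap_{e\in\ell}\,(h(e_-),h(e_+)]$.

For $0<u\le H=h(m,n)$, the set $\{h<u\}$ is a diagram other than $\emptyset$ and $Q$.
Let $\ell^u$ be its trace.
By~\eqref{eq:boundary}, $e\in\ell^u$ if and only if $h(e_-)<u\le h(e_+)$.
Hence
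\begin{equation}
\label{eq:level}
 w_\eta(\ell)=\bigl|\{u\in(0,H]:\ell\subseteq\ell^u\}\bigr|.
\end{equation}
If $\ell$ crosses $S$, then $\ell\subseteq\ell^u$ means $\ell=\ell^u$.
So the crossing traces of positive weight are the values $\ell_1\prec\dots\prec\ell_k$ of the nondecreasing step function $u\mapsto\ell^u$, and their weights $w_q$ are the lengths of its steps.
Now~\eqref{eq:level} is~\eqref{eq:weights}.
The three decompositions are special cases of it, since a single edge $e$ has weight $\eta(e)$ and the corner $(e_y^\rt,e_y^\up)$ has weight $\xi_y$.

For $z\in Q$ we also have
\[
 h(z)=\bigl|\{u\in(0,H]:z\notin\Lambda(\ell^u)\}\bigr|=\sum_q w_q\,\I_{z\notin\Lambda(\ell_q)},
\]
which proves uniqueness.
Given any chain and weights, the last sum defines a height function with $\ell^u=\ell_q$ for $w_1+\dots+w_{q-1}<u\le w_1+\dots+w_q$.
This proves existence.
\end{proof}

\section{Last passage percolation with geometric and exponential weights}
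\label{sec:lpp}

Let $G(m,n)$ be the largest sum of the $\xi_y$ along an up-right path from $(1,1)$ to $(m,n)$.
After~\cite{rost,jps}, its large deviations were studied by Sepp\"al\"ainen~\cite{sepp98} through the exclusion process, and by Johansson~\cite{johansson}, who also found its fluctuations, through exact formulas.

The elementary derivations of the limit start from Lemma~\ref{lem:burke} and continue in one of two ways.
The first, as in~\cite{sepp18,emrah}, builds the limit in all directions by the subadditive ergodic theorem and establishes its regularity.
It then passes to the limit in a maximum over exit points from the axes, and inverts the resulting variational formula.
Deviation bounds need a further argument.
The second shows that the stationary maximal path leaves the axes early, by estimating the passage values through distant exit points.
This is the method of~\cite{rssv}; see also~\cite{begg,ejs} for related models.
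Refined versions give much sharper information than we seek here~\cite{bcs,ego}.

The closest precedent for our argument is due to Cator and Groeneboom~\cite{cg} and Bal\'azs, Cator and Sepp\"al\"ainen~\cite[Section~5]{bcs}.
They compare stationary systems with nearby parameters in order to bound the exit point.
Inequality~\eqref{eq:key} below turns such a comparison directly into a bound on $G$.
The general principle, that a smooth limit of convex functions controls their slopes, is familiar in statistical mechanics as Griffiths' lemma.

\begin{theorem}
\label{thm:lln}
Let $\xi_y$, $y\in\N^2$, be i.i.d.\ exponential or geometric variables with mean $\mu$ and variance $\sigma^2$.
Fix $\beta>0$ and put
\[
 g=\mu(1+\beta)+2\sigma\sqrt\beta .
\]
Then $G(N,\lfloor\beta N\rfloor)/N\to g$ almost surely.
For each $\delta>0$ there is $c>0$ such that
\begin{equation}
\label{eq:conc}
 P\Bigl\{\Bigl|\frac1N\,G(N,\lfloor\beta N\rfloor)-g\Bigr|>\delta\Bigr\}\le e^{-cN}
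\end{equation}
for all large $N$, and indeed for every $N\ge1/\beta$ at which the probability is not equal to $1$.
\end{theorem}

For exponential weights of rate $\alpha$ we have $\mu=\sigma=1/\alpha$.
For $P(\xi_y=k)=(1-\lambda)\lambda^k$ we have $\mu=\lambda/(1-\lambda)$ and $\sigma=\sqrt\lambda/(1-\lambda)$.
The constants are thus those of~\cite{rssv}:
\[
 g=\frac{(1+\sqrt\beta)^2}{\alpha}
 \qquad\text{and}\qquad
 g=\frac{(1+\sqrt{\beta\lambda})^2}{1-\lambda}-1 .
\]
In the exponential case $G$ has support $\R_+$, so~\eqref{eq:conc} holds whenever the rectangle is nonempty.
In the geometric case~\cite{rssv} also states the bound for all $N$, but the proviso is necessary.
For example, if $\lambda=1/2$ and $\beta=N=1$, the integer $G$ is never within $1/10$ of $g=2+2\sqrt2$.

\begin{proof}
Take $m=N$ and $n=\lfloor\beta N\rfloor$, and write $G=G(m,n)$.
For $a,b\ge0$, let $\Phi(a,b)$ be the value of $H(\zeta,\xi)$ for the constant boundary condition $\zeta^+\equiv a$, $\zeta^-\equiv b$.
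We first evaluate $\Phi$ at balanced pairs, then bound $G$ by three values of $\Phi$, and finally choose the three pairs.

\medskip\noindent\emph{Balanced pairs.}
Call a sequence of random variables $V_N$ \emph{negligible} if $P(|V_N|>\delta N)$ decays exponentially in $N$ for each $\delta>0$.
A sum of two negligible sequences is negligible, whatever their joint law.
If $Z_1,Z_2,\dots$ are i.i.d.\ centered exponential or geometric variables and $\rho>0$, then $\max_{k\le\rho N}|Z_1+\dots+Z_k|$ is negligible.
Indeed, $Ee^{\pm\theta Z_1}\le e^{\kappa\theta^2}$ for some $\kappa>0$ and all small $\theta>0$.
By Markov's inequality the probability in question is at most $2\rho Ne^{(\rho\kappa\theta^2-\delta\theta)N}$, and we take $\theta<\delta/(\rho\kappa)$.

Let $(a,b)$ be balanced and take $\zeta$ as in Lemma~\ref{lem:burke}.
By that lemma and~\eqref{eq:sum}, $H(\zeta,\xi)-am-bn$ is negligible.
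Every path collects its boundary weights on an initial segment of one axis, so
\[
 |H(\zeta,\xi)-\Phi(a,b)|\le
 \max_{k\le m}\Bigl|\sum_{i\le k}(\zeta_i^+-a)\Bigr|
 +\max_{k\le n}\Bigl|\sum_{j\le k}(\zeta_j^--b)\Bigr|.
\]
Consequently,
\begin{equation}
\label{eq:phi}
 \Phi(a,b)-(a+\beta b)N\quad\text{is negligible for every balanced }(a,b).
\end{equation}

\medskip\noindent\emph{A deterministic inequality.}
For any $a,b,a_2,b_1\ge0$ and $\epsilon>0$, put $a_1=(1+\epsilon)a$ and $b_2=(1+\epsilon)b$.
Then
\begin{equation}
\label{eq:key}
 G\le\Phi(a,b)
 \qquad\text{and}\qquad
 (1+\epsilon)\,\Phi(a,b)\le\epsilon\,G+\max\bigl\{\Phi(a_1,b_1),\Phi(a_2,b_2)\bigr\}.
\end{equation}
The first inequality is clear.
For the second, take a maximal path for $\Phi(a,b)$, and let $A$ and $V$ be the weights it collects on the axes and in $S$.
Its part in $S$ extends to a path starting at $(1,1)$, so $V\le G$.
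It uses only one axis, so under one of the boundary conditions $(a_1,b_1)$ and $(a_2,b_2)$ its weight is $(1+\epsilon)A+V$.
It remains to write $(1+\epsilon)(A+V)=\epsilon V+[(1+\epsilon)A+V]$.

\medskip\noindent\emph{Choice of the pairs.}
Take $a=\mu+\sigma\sqrt\beta$ and $b=\mu+\sigma/\sqrt\beta$.
This pair is balanced, and $a+\beta b=g$.
By~\eqref{eq:balanced}, every balanced pair $(a',b')$ satisfies
\[
 a'+\beta b'-g=\frac{(a'-a)^2}{a'-\mu}=\frac{\beta\,(b'-b)^2}{b'-\mu}.
\]
Fix $\epsilon\in(0,1)$, and complete $a_1=(1+\epsilon)a$ and $b_2=(1+\epsilon)b$ to balanced pairs $(a_1,b_1)$ and $(a_2,b_2)$.
Then
\[
 a_k+\beta b_k\le g+K\epsilon^2\quad(k=1,2),
 \qquad\text{where } K=\max\Bigl\{\frac{a^2}{a-\mu},\frac{\beta b^2}{b-\mu}\Bigr\}.
\]
Outside an event of exponentially small probability, the errors in~\eqref{eq:phi} for these three pairs are at most $\epsilon^2N$ in absolute value.
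In that case~\eqref{eq:key} gives $G/N\le g+\epsilon^2$ and
\[
 \frac GN\ \ge\ \frac{(1+\epsilon)(g-\epsilon^2)-g-(K+1)\epsilon^2}{\epsilon}\ \ge\ g-(K+3)\epsilon .
\]
Taking $(K+3)\epsilon\le\delta$ proves~\eqref{eq:conc} for large $N$.
Decreasing $c$ covers the finitely many other $N$ at which the probability is less than $1$.
Almost sure convergence follows from the Borel--Cantelli lemma.
\end{proof}

\appendix

\section{The order on crossing traces}
\label{sec:order}

We check that, for $\ell,\ell'\in C(S)$, we have $\ell\preceq\ell'$ if and only if $\Lambda(\ell)\subseteq\Lambda(\ell')$.
The extended paths are the graphs of functions $\tau,\tau'$ of $x\in\{-m-1,\dots,n+1\}$, and the inclusion means that $\tau\le\tau'$ everywhere.

Suppose first that $D(\ell)\cap D(\ell')$ is nonempty.
Then $\ell\preceq\ell'$ means that $\tau\le\tau'$ on this interval, and we must show that the inequality extends beyond it.
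At the upper endpoint $x_1$ of the interval, one of the paths has reached the left or the top side of $B$, which it follows from then on.
If $\tau(x_1)=\tau'(x_1)$, so does the other.
If $\tau(x_1)<\tau'(x_1)$, note that for fixed $x$ a point on the left side minimizes $t$ in $B$, and a point on the top side maximizes it.
So either $\ell$ is on the left side or $\ell'$ is on the top side, and again $\tau\le\tau'$ for $x\ge x_1$.
The lower endpoint is treated in the same way, with the bottom and right sides.

Suppose now that the domains are disjoint.
Name the traces so that $\ell$ ends at $(i,j)$ and $\ell'$ starts at $(i',j')$, with $j-i<j'-i'$.
This inequality excludes $i=j'=0$, and it excludes $(j,i')=(n+1,m+1)$.
Two cases remain.
If $i=0$ and $i'=m+1$, then $j'>m+1+j$.
The second coordinate is at most $j$ on $\ell$ and at least $j'$ on $\ell'$, so $\max t_\ell<\min t_{\ell'}$ and $\Lambda(\ell)\subsetneq\Lambda(\ell')$.
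If $j=n+1$ and $j'=0$, then $i>n+1+i'$, and comparing first coordinates gives $\max t_{\ell'}<\min t_\ell$ and $\Lambda(\ell')\subsetneq\Lambda(\ell)$.
In each case the two relations hold in the same direction and fail in the other.

\end{document}
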